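# Exact crossover laws for kinetic-growth self-avoiding walks on small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-intersection length $l$ and the attrition length $L$ of kinetically grown walks are studied on Watts–Strogatz networks with $N$ nodes and rewiring probability $p$. We prove limit laws that hold as $N\to\infty$ and $p\to1$ at arbitrary relative speed. For a lattice with shortest loop length $g$, rewired so that every node retains at least $k$ links,

$$P(L>n)=\exp\left[-A(1-p)^{\kappa}n-Bn^{k}/N^{k-1}\right]+o(1),\qquad \kappa=(g-1)(k-1)+1 .$$

The amplitudes are explicit and all moments converge. A similar law holds for $l$. For the square lattice this proves the divergences $(1-p)^{-4}$ and $N^{1/2}$ found by Herrero, and gives their exact amplitudes and the scaling function that joins them. With the standard rewiring rule on the $d$-dimensional hypercubic lattice, the attrition exponent is $3d-2$, so it differs from 4 for $d\ge3$.

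## I. Introduction

The small-world networks of Watts and Strogatz [1] pass from a lattice to a random graph as the rewiring probability $p$ grows. Self-avoiding walks are sensitive to this passage, because loops decide how far they can go. A kinetic-growth walk [2], which always steps to a random unvisited neighbor, is blocked after about 71 steps on the square lattice [3]. On uncorrelated random networks with minimum degree $k$ and a short-tailed degree distribution, approximate calculations give a Weibull law on the scale $N^{1-1/k}$ [4].

Herrero [5] studied networks rewired from the square lattice, using simulations and mean-field estimates. He found that $\langle l\rangle$ and $\langle L\rangle$ are finite for $p<1$ and grow as $N^{1/2}$ at $p=1$. He identified surviving lattice squares as the obstacle near $p=1$, and estimated, for $N=\infty$,

$$\langle l\rangle\approx \tfrac{81}{4}(1-p)^{-4},\qquad \langle L\rangle\approx 27e^{2p}p^{-2}(1-p)^{-4}. \tag{1}$$

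He expected the same exponent on hypercubic lattices of higher dimension.

Later work includes analytical results for both kinds of walk on Erdős–Rényi networks [6,7]. In particular, Ref. [7] obtains a product of exponential and Rayleigh laws, with an exponential factor due to nodes of degree one. Self-intersection times on general graphs are studied in Ref. [8], and the local limit of the Watts–Strogatz ring in Ref. [9]. We know of no proof of the small-world exponents, and of no result on the crossover between the two regimes of Ref. [5].

Here we obtain the asymptotic distributions of $l$ and $L$ through the whole crossover, for general lattices and minimum degrees. Two stopping mechanisms dominate. They are the lattice traps of Ref. [5], suitably generalized, and the random collisions of Ref. [4]. We compute their exact rates and prove that all mixtures of the two are negligible. No simulations are used.

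Section II contains the definitions and the common tools. Sections III and IV treat $l$ and $L$, and Sec. V gives the conclusions. The auxiliary estimates are proved in three appendices.

## II. Definitions and models

### A. Small-world model

The starting lattice is a simple graph with $N$ nodes, all of degree $2d$, whose shortest loop has length $g$. Both $d$ and $g$ are fixed. Each link is assigned beforehand to one of its ends, its *owner*.

The links are examined in a fixed order. Each is *kept* with probability $\varepsilon=1-p$, and otherwise becomes a *shortcut*. A shortcut stays attached to its owner. Its other end moves to a uniformly chosen node that is neither the owner nor currently adjacent to it.

Node $x$ owns $o_x$ links, and the mean of $o_x$ is $d$. We assume $k=\min_x o_x\ge2$, so that no degree falls below $k$. Let $\phi$ be the fraction of nodes with $o_x=k$.

In the *standard rule*, used in Ref. [1] on a ring, every node owns its links in the positive directions. Then $k=d$ and $\phi=1$.

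Reference [5] requires all degrees to be at least two, but does not specify how this is enforced. If the retained ends are chosen in advance, the only way to guarantee it on the square lattice is that each node own two links. This includes the standard rule. It also includes the *symmetric rule*, in which the positive direction of each lattice line is chosen by a fair coin. Each link of a node is then detached with probability $p/2$, as in Ref. [5].

Two kinds of lattice path, both with distinct nodes, will be needed.

- A *loop route* $\gamma=(y_1,\dots,y_g)$ goes around a shortest loop. Its link set $E(\gamma)$ consists of the $g$ links of that loop.
- A *trap route* $\gamma=(y_1,\dots,y_m,v)$ has $m=(g-2)(k-1)+1$. The node $v$ owns exactly $k$ links, and they lead to $y_1,y_{1+(g-2)},\dots,y_m$. The set $E(\gamma)$ consists of these links and the $m-1$ links $y_iy_{i+1}$.

A trap route therefore has

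$$\kappa=(g-1)(k-1)+1$$

links. We assume throughout:

**(H)** There are at least $c_0N$ trap routes, for a fixed $c_0>0$.

It follows that $\phi$ and the number of loop routes per node are bounded below. The standard rule satisfies (H) on hypercubic lattices and on rings, for all $d\ge2$. On the square lattice, (H) says that a positive fraction of the nodes own two perpendicular links, as they do under the symmetric rule.

Let $Z$ be a Poisson variable of mean $d$, and put

$$I_j=E\frac1{j+Z}=\int_0^1x^{j-1}e^{d(x-1)}\,dx .$$

For a node $y$ of a route $\gamma$, let $\iota(y)$ be the number of links of $E(\gamma)$ at $y$ that $y$ does not own. Define

$$J(y)=I_{o_y+\iota(y)-1},\qquad W(\gamma)=[1-J(y_1)]\prod_{i\ge2}J(y_i),$$

$$a=\frac1{2dN}\sum_{\text{loop routes}}W(\gamma),\qquad A=\frac{e^{-d}}{2dN}\sum_{\text{trap routes}}W(\gamma). \tag{2}$$

We also need

$$u_+=1-\frac1{2d},\quad u_-=\frac{\langle o^2\rangle+d^2-2d}{2d^2},\quad w=\frac{u_++u_-}2,\quad B=\frac{\phi\, e^{-d}}{2d}\,u_+^{k-1}. \tag{3}$$

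All these numbers lie between positive constants. For the standard rule they do not depend on $N$ once $N$ is large.

### B. Self-avoiding walks

The walk starts at a uniformly chosen node. At each node it tries the links other than its arrival link in uniformly random order, and follows the first that leads to an unvisited node. A try *fails* if it leads to a visited node.

The *self-intersection length* $l$ is the number of steps before the first failure. This is the length of the non-reversal walk of Ref. [5]. The *attrition length* $L$ is the number of steps until all tries at a node fail. Probabilities and means include both the network and the walk.

To treat the two lengths together, write

$$(X,\alpha,\beta,\Gamma)=(l,g,2,a)\quad\text{or}\quad(L,\kappa,k,A),\qquad n_*=\min\{\varepsilon^{-\alpha},N^{1-1/\beta}\}.$$

We put $\Lambda=\log N$ and write $N^{-\infty}$ for a quantity smaller than every power of $1/N$. The letters $c,C$ denote positive constants independent of $N$ and $\varepsilon$. Except in Lemma 4 and Theorem 3, limits are taken along an arbitrary sequence with $N\to\infty$ and $\varepsilon\to0$. The value $\varepsilon=0$ is allowed.

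### C. Patches and stages

The proofs are carried out in the *independent network*, where the new ends are independent and uniform over all $N$ nodes. Appendix C transfers the results to the model of Sec. II A.

Let $z_x$ be the number of shortcuts that end at $x$. Let $\mathcal D$ consist of the set of kept links and all the $z_x$. The connected components of the kept links are called *patches*. A node without kept links is a *singleton*. For a patch $P$, let $\|P\|$ be the sum of the degrees of its nodes.

Cut each shortcut into an *out-stub* at its owner and an *in-stub* at its new end. Given $\mathcal D$, the out-stubs and in-stubs are matched uniformly at random. As is usual for configuration models [10], we reveal the partner of a stub only when that stub is tried. Stubs at unvisited nodes are then all unmatched.

A *stage* of the walk begins at the initial node or on arrival through a shortcut, and we say that it *enters* the patch in which it begins. It ends when a stub is tried successfully or the walk stops. Let $T$ be the index of the last stage.

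The history $\mathcal F_s$ contains $\mathcal D$ and the first $s$ stages, but not the landing point of the try that ends stage $s$. Given $\mathcal F_{s-1}$, stage $s\ge2$ begins at a uniformly chosen stub of known type at an unvisited node. Put $\sigma_s=+1$ for an in-stub and $\sigma_s=-1$ for an out-stub, and define

$$h_s=P(T=s\mid\mathcal F_{s-1}).$$

Let $O$ be the value of $o_x$ at a uniformly chosen node, independent of $Z$.

**Lemma 1.** *With probability $1-N^{-\infty}$, the data $\mathcal D$ are regular in the following sense.*

1. *All degrees and patch sizes are at most $\Lambda$.*
2. *The sum of $\|P\|^3$ over patches that are not singletons is $o(N)$.*
3. *For each $f$ in any fixed finite list of functions with $|f(o,z)|\le C(1+z)^3$, we have $N^{-1}\sum_{x\ \mathrm{singleton}}f(o_x,z_x)=Ef(O,Z)+o(1)$.*

Assume that $\mathcal D$ is regular, and consider the first $t$ stages, where $t\le 2n_*\Lambda^2$. There are $(d+o(1))N$ stubs of each type, and at most $t\Lambda^2$ of them lie at visited nodes. Put $\delta=Ct\Lambda^2/N$. We shall use three consequences.

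- **(F1)** A stage enters a given patch $P$ with conditional probability at most $C\|P\|/N$. So $P$ is entered at least $\nu$ times with probability at most $\delta^\nu$.
- **(F2)** A try of a stub fails with conditional probability at most $\delta$.
- **(F3)** With conditional probability $1-o(1)$, a stage enters a singleton and leaves at the first try. In particular, $h_s=o(1)$ uniformly.

Let $n_s$ be the number of nodes visited in the first $s$ stages. Let $U_s^+$ and $U_s^-$ count the unmatched in-stubs and out-stubs at those nodes.

**Lemma 2.** *For regular $\mathcal D$ and $s\le\min(t,T)$, each of*

$$\sum_{i=2}^s\sigma_i,\qquad n_s-s,\qquad U_s^\pm-d\,u_\pm s$$

*equals $O(1)+o(1)\,s$ plus a martingale with increments $O(\Lambda^2)$ and bounded conditional variances. Hence, if $t\to\infty$, their maximum absolute values are $o(t)$ in probability.*

For the limit laws we take $t=\lceil Kn_*\rceil$ with $K$ fixed, and allow constants to depend on $K$. Then $t\varepsilon^\alpha\le C$ and $t\le CN^{1-1/\beta}$. Since $\varepsilon t^\beta\le Ct^{\beta-1/\alpha}$, these imply

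$$N\delta\varepsilon^\alpha\le C\Lambda^2,\qquad N\delta^\beta\varepsilon\le N^{-c},\qquad N\delta^{\beta+1}\le N^{-c}. \tag{4}$$

Call a route *isolated* if $E(\gamma)$ is the whole link set of a patch. A *route stop* occurs when a stage $s\ge2$ enters such a patch for the first time, at $y_1$, and follows $\gamma$ by first tries. For $l$, the route is a loop route and the walker then tries the closing link. For $L$, it is a trap route with $z_v=0$.

**Lemma 3.** *The conditional probabilities of a route stop, summed over the stages up to $n$, equal $\Gamma\varepsilon^\alpha n+o(1)$ in probability, uniformly in $n\le\min(t,T)$.*

**Lemma 4.** *Fix $p_0>0$. Uniformly in $p\ge p_0$ and $x\ge0$,*

$$P(X>xn_*)\le Ce^{-cx}+N^{-\infty}.$$

**Lemma 5.** *Let $H(n)=\Gamma\varepsilon^\alpha n+\Gamma'n^\beta/N^{\beta-1}$, with $\Gamma'$ between positive constants. Suppose that, for every $K$, we have $\sum_{s\le n}h_s=H(n)+o(1)$ in probability, uniformly in $n\le\min(t,T)$. Then*

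$$\sup_n\left|P(X>n)-e^{-H(n)}\right|\to0,$$

*and each moment of $X$ is asymptotic to that of the law with survival function $e^{-H}$.*

In applying Lemma 5, we may discard any way of stopping whose total probability during the first $t$ stages is $o(1)$. Indeed, that probability is the expected sum of its contributions to $h_s$.

Finally, the patch of a given node has at least $j$ links with probability at most $(C\varepsilon)^j$. Given the kept links, the mean degree of any node is bounded. Thus (F1) gives

$$P(\text{a patch with more than }\alpha\text{ links is entered by stage }t)\le Ct\varepsilon^{\alpha+1}+N^{-\infty}\to0. \tag{5}$$

## III. Self-intersection length

**Theorem 1.** *As $N\to\infty$ and $p\to1$ in any manner,*

$$\sup_{n\ge0}\left|P(l>n)-\exp\left(-a\varepsilon^gn-\frac{wn^2}{2N}\right)\right|\to0 .$$

*Each moment of $l$ is asymptotic to the corresponding moment of this law.*

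*Proof.* By (F3) we may discard stops in the first stage. Suppose that a later stop occurs in a patch that is not a singleton. The expected number of such patches is $O(N\varepsilon)$. By (F1) and (F2), the probability that one of them is entered twice, or is entered and has a failed stub try, is $O(N\varepsilon\delta^2\Lambda^2)$. This tends to zero by (4).

Otherwise the walker closes a loop of kept links during its first stage in the patch. By (5) we may assume that the patch has exactly $g$ links. The stop is then a route stop, and Lemma 3 gives the term $a\varepsilon^gn$.

It remains to count failed tries at singletons. An out-stub fails with probability

$$\frac{U^+_{s-1}+O(\Lambda)}{(d+o(1))N},$$

and the same holds for an in-stub with $U^-_{s-1}$. The first stub tried has the same type as the arrival stub with probability $\theta+o(1)$. Here $\theta$ does not depend on $\sigma_s$, as shown in Eq. (A1). By Lemma 2, the contribution to $h_s$ is therefore

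$$\frac sN\left[w+\sigma_s\left(\tfrac12-\theta\right)(u_+-u_-)\right]+o(t/N)+O(\Lambda/N).$$

Summation by parts and Lemma 2 give $\sum_{s\le n}s\sigma_s=o(t^2)$. Since $t^2=O(N)$, these contributions add up to $wn^2/2N+o(1)$. Lemma 5 completes the proof. ∎

For the standard rule on the hypercubic lattice, $w=1-3/(4d)$. There are $d(d-1)/2$ squares per node, each with eight loop routes, and their corners have $\iota=0,1,2,1$. Hence

$$a=\frac{d-1}2\,I_{d-1}I_d^2I_{d+1}\left(\frac1{I_{d-1}}+\frac2{I_d}+\frac1{I_{d+1}}-4\right).$$

For $d=2$, put $q=e^{-2}$. Then $I_1=(1-q)/2$, $I_2=(1+q)/4$ and $I_3=(1-q)/4$, so that

$$a=\frac{(1-q^2)(5-q+2q^2)}{128},\qquad w=\frac58 .$$

Integrating the survival function, and writing $F(x)=e^{x^2}\operatorname{erfc}x$, we obtain

$$\langle l\rangle\sim\sqrt{\frac{4\pi N}5}\;F\!\left(\frac{2a}{\sqrt5}\,(1-p)^4\sqrt N\right). \tag{6}$$

At $p=1$ this is $1.585\sqrt N$, in agreement with the value $1.59\sqrt N$ that Ref. [5] found to describe its simulations. For $(1-p)^4\sqrt N\to\infty$, it is $a^{-1}(1-p)^{-4}$, with $a^{-1}\approx26.60$.

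## IV. Attrition length

**Theorem 2.** *As $N\to\infty$ and $p\to1$ in any manner,*

$$\sup_{n\ge0}\left|P(L>n)-\exp\left(-A\varepsilon^\kappa n-\frac{Bn^k}{N^{k-1}}\right)\right|\to0 .$$

*Each moment of $L$ is asymptotic to the corresponding moment of this law.*

The difficulty is that, for $k\ge3$, the walk may return to previously entered patches an unbounded number of times. A node can then be surrounded partly through kept links and partly through shortcuts, during several different stages.

*Proof.* We discard stops in the first stage. We also discard the event that a tried stub is matched to a stub at the same node, which has probability $O(t\Lambda^3/N)$.

Suppose that the walk is blocked at a node $v$ with $j$ kept links and $f$ stubs, so that $j+f\ge k$. Let $\nu$ be the number of stages that visit at least one of the $j$ nodes joined to $v$ by kept links. Put

$$r=\nu+f .$$

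If $v$ is reached through a kept link, its patch is entered at least $\nu$ times and $f$ stub tries at $v$ fail. If $v$ is reached through a shortcut, the patch is entered at least $\nu+1$ times and $f-1$ tries fail. Either way, there are at least $r$ entries and failures in all.

By (F1) and (F2), at least $i$ such events occur for a given $v$ with probability at most $C\delta^i$, for each $i\le k+1$. Stops with $r>k$ therefore have total probability $O(N\delta^{k+1})$, which tends to zero by (4).

Now let $j\ge1$, so that $\nu\ge1$. A lattice path that joins two neighbors of $v$ and avoids $v$ has at least $g-2$ links. Different stages use different links. Counting also the $j$ kept links at $v$, the patch has at least

$$j+(g-2)(j-\nu)=\nu+(g-1)(j-\nu)\ \ge\ 1+(g-1)(k-r) \tag{7}$$

links. The last step uses $j-\nu=j+f-r\ge k-r$.

For $2\le r\le k$, the total probability of these stops is thus at most a constant times

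$$N\delta^r\varepsilon^{1+(g-1)(k-r)}=\left(N\delta\varepsilon^\kappa\right)^{\frac{k-r}{k-1}}\left(N\delta^k\varepsilon\right)^{\frac{r-1}{k-1}} .$$

By (4), the first factor is at most a power of $\Lambda$, and the second is at most a negative power of $N$. All mixed stops are therefore negligible. Two cases remain.

*Case $j\ge1$, $r=1$.* Here $f=0$, and all neighbors of $v$ are visited in the last stage. By (7) the patch has at least $\kappa$ links, and by (5) we may assume that it has exactly $\kappa$.

Equality in (7) forces $j=k$, so $v$ owns exactly these $k$ links. It also forces the stage to begin at a neighbor of $v$ and to pass from each neighbor to the next in $g-2$ steps. The walker thus follows an isolated trap route, and $z_v=0$.

An earlier entry into such a patch, or a failed stub try along the route, has total probability $O(N\varepsilon^\kappa\delta^2\Lambda^2)\to0$. What is left is a route stop, and Lemma 3 gives the term $A\varepsilon^\kappa n$.

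*Case $j=0$, $r=k$.* Now $v$ is a singleton with $o_v=k$ and $z_v=0$. By Lemma 1, unvisited nodes of this kind carry $(k\phi e^{-d}+o(1))N$ out-stubs. The walker must arrive through one of them, and the other $k-1$ out-stubs of $v$ must all fail. By Lemma 2, the contribution to $h_s$ is

$$\frac{1-\sigma_s}2\left(\frac{k\phi e^{-d}}d+o(1)\right)\left(\frac{u_+s+o(t)}N\right)^{k-1}.$$

The terms containing $\sigma_s$ are again negligible after summation by parts. Since $t^k=O(N^{k-1})$, the sum up to $n$ is $Bn^k/N^{k-1}+o(1)$. Lemma 5 completes the proof. ∎

The orders of magnitude remain correct away from $p=1$.

**Theorem 3.** *For each $p_0>0$, uniformly in $p\ge p_0$ and large $N$,*

$$\langle l\rangle\asymp\min\{(1-p)^{-g},N^{1/2}\},\qquad\langle L\rangle\asymp\min\{(1-p)^{-\kappa},N^{1-1/k}\}.$$

*Proof.* The upper bounds follow from Lemma 4 and $X\le N$. Suppose that a lower bound fails along some sequence. Since $X\ge1$, we must have $n_*\to\infty$ and hence $\varepsilon\to0$. This contradicts Theorem 1 or 2. ∎

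In particular, both means stay bounded as $N\to\infty$ for every $0<p<1$. For the standard rule, a diagonal argument shows that any limit points $\langle l\rangle_\infty$ and $\langle L\rangle_\infty$ satisfy

$$(1-p)^g\langle l\rangle_\infty\to1/a,\qquad(1-p)^\kappa\langle L\rangle_\infty\to1/A\qquad(p\to1).$$

The exponents for this rule are as follows.

| Lattice | $g$ | $k$ | $\kappa$ | $\langle L\rangle$ at $p=1$ |
|---|---|---|---|---|
| square | 4 | 2 | 4 | $N^{1/2}$ |
| cubic | 4 | 3 | 7 | $N^{2/3}$ |
| hypercubic | 4 | $d$ | $3d-2$ | $N^{1-1/d}$ |
| ring with $2d$ neighbors | 3 | $d$ | $2d-1$ | $N^{1-1/d}$ |

The exponent 4 expected in Ref. [5] thus holds in every dimension when $k=2$ and (H) is satisfied. It does not hold for the standard rule in dimension three or more.

On the hypercubic lattice, the standard rule gives $d!$ trap routes per node. Along each, the $d$ neighbors of $v$ have $\iota=1$ and the $d-1$ intermediate nodes have $\iota=2$. Therefore

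$$A=\frac{(d-1)!}2\,e^{-d}(1-I_d)(I_dI_{d+1})^{d-1},\qquad B=\frac{e^{-d}(2d-1)^{d-1}}{(2d)^d}.$$

For the square lattice,

$$A=\frac{q(3-q)(1-q^2)}{128},\qquad B=\frac{3q}{16},$$

and Theorem 2 yields

$$\langle L\rangle\sim2e\sqrt{\frac{\pi N}3}\;F\!\left(\frac{2eA}{\sqrt3}\,(1-p)^4\sqrt N\right). \tag{8}$$

The two limiting forms are $5.563\sqrt N$ and $336.3\,(1-p)^{-4}$. They meet in the window $1-p\asymp N^{-1/8}$.

The amplitudes $26.60$ and $336.3$ may be compared with the values $20.25$ and $27e^2\approx199.5$ in Eq. (1), which were obtained by replacing degrees by their mean. The exact values also depend on the ownership rule. For example, averaging Eq. (2) over the line directions of the symmetric rule gives $1/A\approx263.6$.

Even at $p=1$, the attrition length differs from the prediction for an uncorrelated network with the same degrees. That prediction [4] has $w$ in place of $u_+$ in the amplitude $B$. The difference arises because a blocking node of minimum degree has only out-stubs, and these can be matched only to in-stubs.

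Finally, (H) cannot be dropped. On a square lattice of even side, let one sublattice own the horizontal links and the other the vertical ones. Then $k=2$, but there are no trap routes.

In the case $r=1$ above, the walker must now join two opposite neighbors of $v$, which takes at least four links. The patch has at least six links, with equality only for the boundary of a $2\times1$ rectangle. Take these boundaries as trap routes and put $\kappa=6$. The case $r=2$ needs only that the patch has one link, and all other steps are unchanged. For this rule $\langle L\rangle_\infty$ diverges as $(1-p)^{-6}$, while $\langle l\rangle_\infty$ still diverges as $(1-p)^{-4}$.

## V. Conclusions

Near $p=1$, kinetically grown walks on small-world networks are stopped by two competing mechanisms. Minimal remnants of the lattice act at a constant rate, and random collisions act at a rate that grows with the length of the walk. Their rates add, and mixed traps do not contribute at leading order. This determines the asymptotic distributions and moments of $l$ and $L$ for all relative sizes of $1-p$ and $1/N$.

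The divergence of $\langle l\rangle$ is set by the shortest loop. That of $\langle L\rangle$ also depends on the minimum degree, through $\kappa=(g-1)(k-1)+1$.

The results are averages over networks, and they concern rules in which the retained end of each link is chosen before rewiring. Rules that enforce the minimum degree by rejecting moves are not covered, nor is the limit $p\to0$.

## Appendix A: Proofs of Lemmas 1, 2, 3 and 5

We use two standard inequalities [11]. A function of $n$ independent variables, each of which can change it by at most $b$, deviates from its mean by more than $x$ with probability at most $2e^{-2x^2/nb^2}$. A martingale started at zero, with increments at most $b$, exceeds $x$ in absolute value within $n$ steps with probability at most $2e^{-x^2/2nb^2}$.

**Lemma 1.** Each $z_x$ is dominated by a binomial variable with parameters $dN$ and $1/N$. A given node lies in a patch with at least $j$ links with probability at most $(C\varepsilon)^j$. Union bounds give part 1.

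The same estimates, together with $\|P\|^3\le|P|^2\sum_{x\in P}(\deg x)^3$, show that the sum in part 2 has mean $O(\varepsilon N)$. A node is a singleton with probability $p^{2d}\to1$. Given this, $z_x$ converges to $Z$ with all moments. So the sums in part 3 have the stated means.

Restrict these sums to patches that satisfy part 1. This changes their means by $N^{-\infty}$. Changing one link affects a bounded number of patches, so it changes each restricted sum by $O(\Lambda^6)$. The first inequality above shows that deviations larger than $N^{2/3}$ have probability $N^{-\infty}$. ∎

**Lemma 2.** A stage in a patch $P$ adds at most $\|P\|\le\Lambda^2$ to each of four counts: visited nodes, in-stubs at these nodes, out-stubs at these nodes, and failed stub tries. By (F1) and $\sum_P\|P\|^3=O(N)$, these increments have bounded conditional second moments. In particular, the first stage contributes $O(1)$ plus a martingale increment.

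For later stages, patches that are not singletons contribute $o(1)$ to the conditional means, by part 2 of Lemma 1. Failed tries and the exclusion of visited nodes contribute $O(\delta\Lambda^C)=o(1)$.

Up to $o(1)$, the means are therefore those of a single node of type $(O,Z)$. Its law is biased by $Z/d$ if $\sigma_s=+1$, and by $O/d$ if $\sigma_s=-1$. The four means are

$$1,\qquad d+\frac{1+\sigma_s}2,\qquad d+\frac{1-\sigma_s}2\,\frac{\langle o^2\rangle-d^2}d,\qquad0 .$$

The sign $\sigma$ changes when the walker leaves through a stub of the type by which it arrived. For the two signs, the probabilities of this are, up to $o(1)$,

$$\frac1dE\frac{Z(Z-1)}{O+Z-1}=\frac1dE\frac{O(O-1)}{O+Z-1}=:\theta\ge c. \tag{A1}$$

They are equal because their difference is $E(Z-O)/d=0$.

Setting $\sigma_{T+1}=0$, we have $E(\sigma_{s+1}\mid\mathcal F_{s-1})=(1-2\theta)\sigma_s+o(1)$. Summing shows that $2\theta\sum_{i\le s}\sigma_i$ equals $O(1)+o(1)\,s$ plus a martingale with bounded increments. We may therefore set $\sigma_s=0$ in the four means, at a cost of the allowed form.

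After $s$ stages, the number of matched stubs of either type is $s+O(1)$ plus the number of failed stub tries. Subtracting it gives the slopes $d\,u_\pm$. The last assertion follows from Doob's $L^2$ inequality. ∎

**Lemma 3.** On an isolated route, $\deg y=o_y+\iota(y)+z_y$. Define $Y_+$ by summing, over isolated routes, the number of in-stubs at $y_1$ multiplied by $\prod_i(\deg y_i-1)^{-1}$. For trap routes, include also the indicator of $z_v=0$. Define $Y_-$ in the same way with out-stubs.

The node $y_1$ has $\deg y_1-2$ stubs, so every term is at most 1. If the $z_y$ were independent copies of $Z$, the mean contribution of an isolated route to $Y_++Y_-$ would be $W(\gamma)$ for a loop route and $e^{-d}W(\gamma)$ for a trap route.

A route is isolated with probability $(1+o(1))\varepsilon^\alpha$, and this event depends on only boundedly many of the others. Any sum of these indicators with bounded weights thus has variance $O(N\varepsilon^\alpha)$.

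Condition now on the kept links. With probability tending to one there are $(d+o(1))N$ shortcuts. The $z_y$ at any bounded set of nodes are then within $o(1)$, in total variation, of independent copies of $Z$. If $M$ routes are isolated, the conditional mean of $Y_\pm$ is its Poisson value up to $o(M)$, and its conditional variance is $O(M)+o(M^2)$. Hence, in probability,

$$Y_\pm=\bar Y_\pm+o(N\varepsilon^\alpha)+O(\sqrt{N\varepsilon^\alpha}),$$

where the $\bar Y_\pm\ge0$ are deterministic and $\bar Y_++\bar Y_-=2dN\Gamma\varepsilon^\alpha$. Both errors vanish after multiplication by $t/N$, because $t\varepsilon^\alpha=O(1)$ and $t/N\to0$.

The conditional probability of a route stop at stage $s$ is $(1+o(1))Y_{\sigma_s}/(dN)$, once routes in previously entered patches are removed from $Y_\pm$. By (F1), the expected number removed is $O(N\varepsilon^\alpha\delta)$. Their effect on the sum over stages is $O(t\varepsilon^\alpha\delta)\to0$. By Lemma 2, each sign occurs $n/2+o(t)$ times, which proves the claim. ∎

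**Lemma 5.** Condition on $\mathcal D$ being regular. The process

$$M_s=\mathbf 1_{\{T>s\}}\prod_{i\le s}(1-h_i)^{-1} \tag{A2}$$

is a martingale of mean one. Fix $\eta>0$ and $n\le t$. Stop at $n$, or earlier at the first $s<T$ with

$$\Big|\sum_{i\le s+1}h_i-H(s+1)\Big|>\eta .$$

This is a stopping time, since $h_{s+1}$ is known at time $s$. By (F3) the stopped martingale is bounded, and by hypothesis an early stop has probability $o(1)$. Thus

$$1=P(T>n)\,e^{H(n)+O(\eta)}+o(1).$$

Letting $\eta\to0$ gives $P(T>n)=e^{-H(n)}+o(1)$, uniformly in $n\le t$.

On $\{T\le t\}$, Lemma 2 gives $X=n_T-1=T+o(t)$ in probability. On $\{T>t\}$ we have $X\ge t$. Since $H$ changes by $o(1)$ over distances $o(t)$, we may replace $T$ by $X$. The bound $H(Kn_*)\ge cK$ and monotonicity extend the approximation to all $n$.

Lemma 4 and $X\le N$ make every power of $X/n_*$ uniformly integrable. The moments of the comparison law, in units of $n_*$, lie between positive constants. This gives the moment asymptotics. ∎

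## Appendix B: Proof of Lemma 4

It is enough to consider $x\le\Lambda^2$, because $e^{-c\Lambda^2}=N^{-\infty}$.

**Case $n_*=\varepsilon^{-\alpha}$.** We use a different exploration, valid for all $p\ge p_0$. To *process* a visited node, reveal which of its lattice links are kept, the new ends of its own shortcuts, and the shortcuts that end at it.

Suppose that the walker has just reached an unprocessed node $y_0$. Assume that at most $N/\Lambda^2$ nodes have been processed, none with degree above $\Lambda$. Only $o(N)$ links have then been revealed in any way, and the links remain conditionally independent.

An unrevealed link is conditioned only on not being a shortcut to a processed node. It is therefore kept with probability at least $\varepsilon$, rewired with probability at least $p/2$, and rewired to $y_0$ with probability at least $p/N$. Any link whose new end is unrevealed is rewired to a given node with probability at most $2/N$.

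By (H), there are at least $cN$ routes $\gamma$ with the following properties:

- they avoid $y_0$ and its lattice neighbors;
- all lattice links at their nodes are unrevealed;
- $y_1$ owns a *spare* link outside $E(\gamma)$.

The last property is automatic for a trap route, since $y_1$ owns at most one link of $E(\gamma)$. Every loop also has a node that owns at most one of its links, and this node can be taken as $y_1$.

For such a route, let $\mathcal E_\gamma$ be the event that:

- all links of $E(\gamma)$ are kept;
- the spare link is rewired to $y_0$;
- for a trap route, the other lattice links at $v$ are rewired;
- no other link with unrevealed new end is rewired to $y_0$ or to a node of $\gamma$.

By independence, $P(\mathcal E_\gamma)\ge c\varepsilon^\alpha/N$. Only boundedly many of these events can hold together, because the spare link ending at $y_0$ determines $y_1$. Their union thus has probability at least $c\varepsilon^\alpha$.

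On $\mathcal E_\gamma$, the node $y_0$ and each node of $\gamma$ have at most $2d+1$ links to unvisited nodes. Indeed, any shortcut already known to end there comes from a processed node. With probability at least $c$, the walk therefore either stops earlier or follows $\gamma$ and stops at its end.

So the walk stops within $C$ steps with conditional probability at least $c\varepsilon^\alpha$. A degree above $\Lambda$ occurs with probability $N^{-\infty}$. Iteration gives

$$P(X>n)\le Ce^{-c\varepsilon^\alpha n}+N^{-\infty},\qquad n\le n_*\Lambda^2 .$$

**Case $n_*=N^{1-1/\beta}$.** Now $\varepsilon\le N^{-c}$, so Lemmas 1 and 2 apply with $t=\lceil n_*\Lambda^2\rceil$. Since $n_*\ge N^{1/2}$, the martingale inequality of Appendix A gives the following, outside an event of probability $N^{-\infty}$. For every $s\in[n_*,t]$, the quantities in Lemma 2 are at most $s/100$ in absolute value up to stage $\min(s,T)$.

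Suppose that this holds and that $T>s\ge2n_*$. At least $s/5$ of the stages between $s/2$ and $s$ have $\sigma=-1$, and at all of them $U^+\ge s/2$.

Each such stage enters, with probability at least $c$, a singleton with $o=k$ and $z=0$. Its first $\beta-1$ tries then all fail with probability at least $c(s/N)^{\beta-1}$, and this stops the walk. Consequently $\sum_{i\le s}h_i\ge c(s/n_*)^\beta$.

The martingale (A2) is at least $\mathbf 1_{\{T>s\}}\exp\sum_{i\le s}h_i$, so

$$P(T>s)\le e^{-c(s/n_*)^\beta}+N^{-\infty}.$$

Outside the same exceptional event, $T\le s$ implies $X\le2s$. ∎

## Appendix C: Excluding self-links and double links

**Tail bounds.** In the model of Sec. II A, the degree of $x$ never exceeds $2d+z_x$. An outcome with $\max_x z_x\le\Lambda$ therefore has at most

$$\prod_x\left(1-\frac{2d+1+z_x}N\right)^{-o_x}\le C$$

times its probability in the independent network. Here we used $o_x\le2d$ and $\sum_xz_x\le dN$.

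Until some node has received more than $\Lambda$ shortcuts, each rewiring selects a given node with probability at most $2/N$. So $\max_xz_x>\Lambda$ has probability $N^{-\infty}$. Lemma 4 thus holds for the model of Sec. II A.

**Limit laws.** Couple the two models by using the new ends of the independent network as first proposals. Redraw an inadmissible proposal until it is admissible.

Call a shortcut of the independent network *bad* if its ends coincide, are lattice neighbors, or are joined by another shortcut. The expected number of bad shortcuts is $O(1)$.

Take regular $\mathcal D$ and $t=O(n_*)$. Consider the first visited node that is an end of a bad shortcut. That shortcut is not the arrival link, so it uses one of the node's unmatched stubs. At each arrival, the remaining matching is uniform, and such a stub exists with conditional probability $O(\Lambda^3/N)$. With probability $1-o(1)$, the first $t$ visited nodes therefore meet no bad shortcut.

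A proposal that is not bad can be rejected only if an earlier redrawn link joins the same two nodes. Condition on the independent network and on its walk. A redrawn end lands on a neighbor of its owner in that network, or on one of the first $t$ visited nodes, with probability $O((\Lambda+t)/N)$.

Since the number of bad shortcuts is bounded in probability, neither happens, with probability $1-o(1)$. The two networks then have the same links at the first $t$ visited nodes, and the walks can be taken to agree up to that point.

This transfers the distributional statements of Theorems 1 and 2. The moment statements and Theorem 3 follow from the transferred tail bound. ∎

## References

[1] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[2] I. Majid, N. Jan, A. Coniglio and H. E. Stanley, Phys. Rev. Lett. **52**, 1257 (1984).

[3] S. Hemmer and P. C. Hemmer, J. Chem. Phys. **81**, 584 (1984).

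[4] C. P. Herrero, *Kinetic growth walks on complex networks*, J. Phys. A **38**, 4349 (2005); arXiv:cond-mat/0504592.

[5] C. P. Herrero, *Kinetic-growth self-avoiding walks on small-world networks*, Eur. Phys. J. B **56**, 71 (2007); arXiv:0804.2137.

[6] I. Tishby, O. Biham and E. Katzav, *The distribution of path lengths of self avoiding walks on Erdős–Rényi networks*, arXiv:1603.06613.

[7] I. Tishby, O. Biham and E. Katzav, *The distribution of first hitting times of non-backtracking random walks on Erdős–Rényi networks*, arXiv:1609.08375.

[8] F. Bencs, L. A. Goldberg, M. Jenssen, M. Jerrum, G. Pete, G. Regts and Y. Yin, *On the self-intersection time of non-backtracking random walks*, arXiv:2608.09729.

[9] Y. Alimohammadi, S. Işık and A. Saberi, *Local limits of small world networks*, arXiv:2501.11226.

[10] B. Bollobás, European J. Combin. **1**, 311 (1980).

[11] C. McDiarmid, *On the method of bounded differences*, in *Surveys in Combinatorics 1989* (Cambridge University Press, 1989), p. 148.
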